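\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\title{Training oscillator networks without synchronizing them:\\ exact Equilibrium Propagation at a mirror state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oscillator networks can be trained in place with Equilibrium Propagation, but the gradient guarantee of this algorithm requires a fixed point with a symmetric Jacobian. Frequency dispersion can remove the fixed point, and amplitude dynamics or coupling phases generally remove the symmetry. Here we show how to measure the true gradient in both situations. We first prove that the standard rule is biased on a non-synchronized oscillator and that, under an explicit condition, its mean update increases the loss. We then apply the nudge at a mirror state, reached by changing only the local bias sources, where the linear response of the network is the transpose of its response during inference. For synchronized amplitude-phase oscillators, constant drives give the exact gradient for any detunings, nonlinear frequency shifts and reciprocal couplings. For Kuramoto networks with narrow-band couplings or slow outputs, constant drives give the gradient with any number of non-synchronized oscillators, up to an error that vanishes with the ratio of time scales. With time-dependent drives, the rule is exact on every trajectory of both models. All results are analytical.
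\end{abstract}

\section*{Introduction}

Networks of coupled oscillators are a candidate hardware for machine learning \cite{todri,romera}. Training them in place requires a gradient that the device can measure locally. Equilibrium Propagation (EP) \cite{scellier} obtains this gradient by comparing a free equilibrium with a weakly nudged one. It has been applied to phase oscillators \cite{wang}, to oscillator Ising machines \cite{gower} and to the learning of natural frequencies \cite{ahmadi}, with guarantees that assume a synchronized network.

Rageau and Grollier \cite{rageau} studied two departures from this ideal case by simulation. With a frequency dispersion of 5--10\%, their Kuramoto networks reach 96--97\% accuracy on MNIST, against 97.77\% without dispersion. They describe the updates of non-synchronized oscillators as a zero-mean random walk that ends when these oscillators lock. For the amplitude-phase model of Slavin and Tiberkevich \cite{slavin}, they reach 96.85\% with a rule derived from an approximate energy. In neither case is the update shown to be the gradient of the loss.

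Other work has weakened the need for an energy. Scattering Backpropagation \cite{dalcin} and Near-Equilibrium Propagation \cite{sajnok} apply to driven nonlinear resonators, and are approximate in general. Asymmetric EP \cite{scurria} is exact at fixed points of arbitrary dynamics, but it adds a state-dependent force built from the antisymmetric part of the Jacobian. B\"osch et al.\ \cite{bosch} give sufficient conditions for exact gradients when only sources and initial conditions may be changed. For nonlinear steady states, they require a reciprocal linearization or a known transformation that maps it to its transpose. Closest to our construction, Guillamon et al.\ \cite{guillamon} obtain the adjoint field of a wave network with one nonlinear element by a global phase rotation. All these steady-state methods need a fixed point. Methods for trajectories are either approximate \cite{stern} or based on time-reversed signals \cite{hermans,lopez,li,dauphin}, and we discuss the latter in Section~\ref{s:traj}.

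In this work, we leave the oscillators and their couplings unchanged and move the operating point at which the nudge is applied. Our contributions are the following:
\begin{itemize}
\item We compute the mean EP update of a non-synchronized oscillator. It is not zero, and under an explicit condition it points uphill (Proposition~\ref{p:ascent}).
\item We obtain the gradient of partially synchronized Kuramoto networks from constant drives, for any frequency dispersion, when the couplings are narrow-band or the outputs are slow (Theorem~\ref{t:partial}). To our knowledge, this is the first gradient guarantee for a static nudge in a network whose oscillators do not all lock.
\item We obtain the exact gradient of synchronized amplitude-phase networks from constant drives, with any number of nonlinear oscillators and any reciprocal coupling phases (Theorem~\ref{t:fixed}).
\item We extend the rule to every trajectory of both models, with no separation of time scales, at the cost of recording waveforms (Theorem~\ref{t:traj}).
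\end{itemize}
The proofs are given in the Appendix. We report no simulation and make no claim about benchmark accuracy.

\section{Oscillator models}

\subsection{Dynamics of coupled oscillators}

We work in the frame rotating at the frequency $\omega_0$ of the sources. Oscillator $j\in\{1,\dots,K\}$ has a complex amplitude $c_j=\sqrt{p_j}\,e^{i\phi_j}$ and receives the field
\begin{equation}\label{e:field}
h_j=\sum_{k}W_{jk}c_k+f_j ,
\end{equation}
where:

$W_{jk}=W_{kj}=\Omega_{jk}e^{i\alpha_{jk}}$: reciprocal coupling, with strength $\Omega_{jk}$ and phase $\alpha_{jk}$

$f_j=\sum_m\Omega^{\rm in}_{jm}e^{i\psi_m}+F_je^{i\Psi_j}$: drive from the input sources and from a local bias source

\medskip\noindent
In the Kuramoto model, with coupling phases as in \cite{sakaguchi}, we have $p_j=1$ and
\begin{equation}\label{e:K}
\dot\phi_j=\Delta_j+\Im(h_j\bar c_j),\qquad \Delta_j=\omega_0-\omega_j .
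\end{equation}
In the amplitude-phase model \cite{slavin},
\begin{equation}\label{e:AP}
\dot c_j=-a_j(p_j)\,c_j+h_j,\qquad a_j(p)=a_j^0+n_jp,\qquad n_j=|n_j|e^{i\chi_j}.
\end{equation}
The complex constants $a_j^0$ and $n_j\neq0$ are arbitrary, with $\Re n_j\ge0$. In the notation of \cite{rageau},
\[
a_j^0=\Gamma_G-\sigma I+i(\omega_{0,j}-\omega_0),\qquad n_j=\Gamma_GQ+\sigma I+iN ,
\]
so the angle $\chi_j$ measures the nonlinear frequency shift. For the Kuramoto model we set $\chi_j=0$.

\subsection{Locked and drifting oscillators}

A Kuramoto oscillator in a constant field $h$ is \emph{locked} if $|h|>|\Delta|$ and \emph{drifting} if $|h|<|\Delta|$ \cite{adler}. A drifting oscillator slips at the beat frequency $\nu=\operatorname{sgn}(\Delta)\sqrt{\Delta^2-|h|^2}$. We treat both cases together by defining
\begin{equation}\label{e:Z}
w=\begin{cases}\sqrt{|h|^2-\Delta^2}&\text{(locked)}\\ -i\nu&\text{(drifting)}\end{cases}
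\qquad\qquad Z(h)=\frac{h}{w-i\Delta}.
\end{equation}

\begin{lemma}\label{l:Z}
For a locked oscillator, $z=Z(h)$ is the stable value of $e^{i\phi}$. For a drifting oscillator, it is the time average of $e^{i\phi}$, and $|z|<1$. In both cases the derivative of $Z$ is the real-linear map
\begin{equation}\label{e:J}
Ju=\frac{u-z^2\bar u}{2w}.
\end{equation}
\end{lemma}

The value of $Z$ is classical \cite{kuramoto}. It shows that a drifting oscillator is still a neuron, whose mean output is a smooth nonlinear function of its input. The difficulty lies in its response. As a map of the plane, $J$ is symmetric when $w$ is real, but not when $w$ is imaginary.

\subsection{Partially synchronized networks}\label{s:slow}

For mean outputs to describe a network, the field seen by each drifting oscillator must vary slowly. We consider two architectures with this property, each with a small parameter $\epsilon$.

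\begin{itemize}
\item[(A)] \emph{Narrow-band couplings.} The topology is arbitrary. Each oscillator obeys \eqref{e:K} and receives its field through a filter centered at $\omega_0$, so that \eqref{e:field} becomes $\dot h=\epsilon(-h+Wc+f)$.
\item[(B)] \emph{Slow outputs.} As in \cite{rageau}, $W$ only connects a hidden layer to an output layer, and there is no filter. Hidden oscillators obey \eqref{e:K}. Output oscillators obey $\dot\phi_o=\epsilon[\Delta_o+\Im(h_o\bar c_o)]$.
\end{itemize}

The slow variables are the fields in (A) and the output phases in (B). Replacing $c_j$ by $Z_j(h_j)$ for every fast oscillator gives a closed equation for them, which we call the averaged equation. A \emph{regular stable state} is a solution of
\begin{equation}\label{e:state}
z_j=Z_j(h_j),\qquad h=Wz+f,\qquad |h_j|\ne|\Delta_j|\ \text{ for all }j,
\end{equation}
that is a linearly stable equilibrium of the averaged equation. In (B), we also require the outputs to be locked. Any number of fast oscillators may drift. Indeed, for $W=0$ every pattern of locked and drifting fast oscillators is obtained by choosing $f$, and such a state persists for small $W$.

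\begin{lemma}\label{l:avg}
Let $(z,h)$ be a regular stable state. There are constants $C,\kappa>0$ such that the following holds for all small $\epsilon$. If the slow variables and the locked phases start in a fixed small neighborhood of the state, then the averages of $c(t)$ and $h(t)$ over any interval $[t_0,t_0+T]$, $t_0\ge0$, are within $C\rho$ of $z$ and $h$, where
\begin{equation}\label{e:rho}
\rho=\epsilon+\frac1T+e^{-\kappa\epsilon t_0}.
\end{equation}
The constants are uniform under small changes of $W$ and $f$.
\end{lemma}

The initial phases of the drifting oscillators are arbitrary, and their beat frequencies may be resonant with each other.

\section{Training at a mirror state}

\subsection{The standard rule on a non-synchronized oscillator}

We first examine the rule of \cite{rageau} in a case where it can be solved exactly. One oscillator is driven by $M$ sources, so that $h=\sum_m\Omega_me^{i\psi_m}$. The nudge couples it with strength $\beta$ to a target source of phase $\psi_{\rm tar}$. The loss $\ell$ is the time average of $-\cos(\phi-\psi_{\rm tar})$, and the update is
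\begin{equation}\label{e:standard}
\Delta\Omega_m=\frac1\beta\left[\cos(\phi^\beta-\psi_m)-\cos(\phi^0-\psi_m)\right].
\end{equation}
We average each cosine over time and let $\beta\to0$. This gives the mean update when the phases are read at random times.

\begin{proposition}\label{p:ascent}
Suppose that the oscillator drifts, and let $\mu=\big|\frac1M\sum_me^{2i\psi_m}\big|$. Along the mean update, the loss changes at the rate
\[
\sum_m\frac{\partial\ell}{\partial\Omega_m}\,\Delta\Omega_m\ \ge\ \frac{M}{8\nu^2}\left[(1-\mu)-(1+\mu)|z|^4\right].
\]
The loss therefore increases whenever $|z|^4<(1-\mu)/(1+\mu)$. If $\mu=0$, it increases for every drifting oscillator and every target.
\end{proposition}

The zero mean found in \cite{rageau} assumes a uniformly distributed phase, which is exact only at $h=0$. The true mean is hard to see in single updates, whose fluctuations are of order $1/\beta$, but longer averaging does not remove it. Scurria et al.\ \cite{scurria} noted that a purely antisymmetric Jacobian would reverse a nudged update. Proposition~\ref{p:ascent} shows that drifting produces such a reversal in a Kuramoto oscillator with ordinary couplings.

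\subsection{Mirror state and learning rule}\label{s:rule}

For $u,v\in\mathbb C^K$ we use the pairing, without complex conjugation,
\[
\langle u,v\rangle=\Re\sum_ju_jv_j .
\]
We write $L^\#$ for the transpose of a real-linear map $L$ with respect to it. If $A$ is a complex symmetric matrix and $B$ is diagonal, then
\begin{equation}\label{e:sharp}
Lu=Au+B\bar u\qquad\Longrightarrow\qquad L^\#u=Au+\bar B\bar u ,
\end{equation}
because $\Re(B_j\bar u_jv_j)=\Re(u_j\bar B_j\bar v_j)$. Since $L^\#$ is the Euclidean transpose of $L$ up to complex conjugation of the input and output, it has the same eigenvalues and norm as $L$.

Equation \eqref{e:sharp} is the basis of the method. Reciprocal couplings, damping and detuning all belong to $A$, and need no correction. Only the diagonal term $B$ must be conjugated. It is proportional to the square of the state of each oscillator, so it can be conjugated by rotating each oscillator separately. Table~\ref{tab:mirror} gives the required states.

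\begin{table}[h]
\centering
\caption{Mirror state and mirror field, in terms of quantities measured at the same oscillator during the free phase.}\label{tab:mirror}
\smallskip
\begin{tabular}{lll}
\toprule
Oscillator & Mirror state $\tilde z_j$ & Mirror field $\tilde h_j$\\
\midrule
Kuramoto, locked & $\bar z_j$ & $h_j\bar z_j^{\,2}$\\
Kuramoto, drifting & $i\bar z_j$ & $-i\bar h_j$\\
Amplitude-phase, locked & $e^{-i\chi_j}\bar z_j$ & $h_je^{-i(2\phi_j+\chi_j)}$\\
\bottomrule
\end{tabular}
\end{table}

Here $z$ is the mean state, which equals $c$ at a fixed point. Let $\ell(z)$ be a smooth loss, and let $g_j=2\,\partial\ell/\partial z_j$ be its Wirtinger derivative, so that $\delta\ell=\langle g,\delta z\rangle$. Only the outputs have $g_j\neq0$. After the free phase, we replace the drive $f$ by the constant drive
\begin{equation}\label{e:drive}
\tilde f-\beta g,\qquad \tilde f=\tilde h-W\tilde z .
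\end{equation}
Let $\tilde z^\beta$ be the resulting mean state near $\tilde z$, and let $v=\partial_\beta\tilde z^\beta|_{\beta=0}$. As in \cite{laborieux}, we estimate $v$ by $\hat v=(\tilde z^{\beta}-\tilde z^{-\beta})/2\beta$. We will show that every variation of the parameters satisfies
\begin{equation}\label{e:main}
\boxed{\ \delta\ell=-\langle v,\ \delta W\,z+\delta f\rangle .\ }
\end{equation}
This gives local learning rules, for instance
\begin{equation}\label{e:rules}
-\frac{\partial\ell}{\partial\Omega_{jk}}=\Re\!\left[e^{i\alpha_{jk}}(v_jz_k+v_kz_j)\right]\quad(j\ne k),
\qquad
-\frac{\partial\ell}{\partial\Omega^{\rm in}_{jm}}=\Re\!\left[v_je^{i\psi_m}\right].
\end{equation}
The rules for coupling phases and biases follow in the same way.

The protocol does not require knowledge of the detunings or of the coupling strengths. Each oscillator needs its own state and field, its constant $\chi_j$, and one bit that says whether it drifts. The term $(W\tilde z)_j$ is the signal that reaches oscillator $j$ when the others are held in their mirror states, so it is measured locally too (Appendix~\ref{a:code}).

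\section{Exactness of the gradient}

\subsection{Partially synchronized Kuramoto model}

\begin{theorem}\label{t:partial}
Let $(z,h)$ be a regular stable state of architecture \textup{(A)} or \textup{(B)}, with arbitrary detunings and any number of drifting oscillators.
\begin{enumerate}
\item[(i)] The mirror state $(\tilde z,\tilde h)$ is a regular stable state of the same network under the drive $\tilde f$. The linearized averaged equation has the same eigenvalues at both states.
\item[(ii)] Equation \eqref{e:main} holds exactly.
\item[(iii)] Suppose that $z$, $g$ and $\tilde f$ are known to accuracy $O(\rho)$, and that $\tilde z^{\pm\beta}$ are measured by time averages as in Lemma~\ref{l:avg}. Then, for small $\rho$ and $\beta>0$, the measured gradient differs from $\nabla\ell(z)$ by $O(\beta^2+\rho/\beta)$. For $\beta=\rho^{1/3}$ the error is $O(\rho^{2/3})$.
\end{enumerate}
\end{theorem}

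The protocol of Appendix~\ref{a:code} provides the accuracy assumed in (iii). The function being differentiated is the loss of the averaged state, which by Lemma~\ref{l:avg} is within $O(\rho)$ of the loss measured on the network. The constants depend on the network and on the state. They deteriorate near the locking edge $|h_j|=|\Delta_j|$, where $J$ itself diverges.

Drifting oscillators thus receive correct updates while they drift, and there is no need to wait for them to lock. The only change they require is a quarter turn in the mirror state.

\subsection{Synchronized amplitude-phase model}

At a fixed point, no separation of time scales is needed.

\begin{theorem}\label{t:fixed}
Let $z$ be a linearly stable fixed point of \eqref{e:field} together with \eqref{e:AP} or \eqref{e:K}, for any symmetric complex $W$. Then $\tilde z$ is a fixed point of the same network under the drive $\tilde f$, with the same eigenvalues. Equation \eqref{e:main} holds exactly, and $\hat v=v+O(\beta^2)$.
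\end{theorem}

The powers may vary on the same time scale as the phases, and the nonlinear frequency shifts may be large and different for each oscillator. The network need not have an energy function.

The rule takes a simple form for the choice $\alpha_{jk}=\chi_j=\chi$ of \cite{rageau}. In that case $e^{i\chi}z_k=\overline{\tilde z_k}$, and \eqref{e:rules} becomes
\[
-\frac{\partial\ell}{\partial\Omega_{jk}}
=\frac{\rmd}{\rmd\beta}\left[\sqrt{\tilde p_j^\beta\tilde p_k^\beta}\,\cos(\tilde\phi_j^\beta-\tilde\phi_k^\beta)\right]_{\beta=0}.
\]
It differs from the approximate rule of \cite{rageau} in three ways. It is measured at the mirror state, it contains the product of the amplitudes in place of their ratio, and the coupling phase does not appear in the cosine.

\subsection{Arbitrary trajectories}\label{s:traj}

We finally consider \eqref{e:field} with \eqref{e:K} or \eqref{e:AP}, with no filter and no assumption on the motion. The initial state is fixed, the drive $f(t)$ is continuous, and the loss is $\mathcal L=\int_0^T\ell(c(t),t)\,\rmd t$. The mirror is now also reversed in time:
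\begin{equation}\label{e:replay}
\tilde c_j(t)=e^{-i\chi_j}\bar c_j(T-t),\qquad
\tilde h_j(t)=e^{-i\chi_j}\left[h_je^{-2i\phi_j}-2\frac{\rmd|c_j|}{\rmd t}e^{-i\phi_j}\right]_{T-t}.
\end{equation}
At a zero of $c_j$, we define $\tilde h_j$ by \eqref{e:AP}. We start the network at $\tilde c(0)$ and apply the drive $\tilde f(t)-\beta g(T-t)$, where $\tilde f=\tilde h-W\tilde c$ and $g(t)$ is evaluated on the free trajectory. Let $\tilde c^\beta(t)$ be the solution, and define $v(t)$ and $\hat v(t)$ from it as before.

\begin{theorem}\label{t:traj}
For every trajectory of either model, $\tilde c^0=\tilde c$ and
\begin{equation}\label{e:maintraj}
\delta\mathcal L=-\int_0^T\big\langle v(T-t),\ \delta W\,c(t)+\delta f(t)\big\rangle\,\rmd t .
\end{equation}
Let $\Lambda\ge1$ bound the norm of the linearized flow of the free trajectory between any two times $0\le s\le t\le T$, and let $R=\Lambda(1+T)$. Suppose that the mirror drive and the initial state have errors at most $\eta$, which are the same for both signs of the nudge. If $R^2(|\beta|+\eta)\le C^{-1}$, then
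\[
\sup_t|\hat v(t)-v(t)|\le C\,(R^5\beta^2+R^3\eta).
\]
The constant $C$ depends on the network and on bounds for $c$, $\tilde f$ and $g$, but not otherwise on $T$.
\end{theorem}

The reversed run is thus as stable as the free one, although the system is dissipative. On an exponentially stable fixed point or limit cycle, $\Lambda$ is bounded independently of $T$, so the required precision is polynomial in $T$. On a chaotic trajectory, $\Lambda$ grows exponentially.

If all $\alpha_{jk}$ equal $\alpha$ and all $\chi_j$ equal $\chi$, as in both models of \cite{rageau}, then $W\tilde c(t)=e^{i(2\alpha-\chi)}\,\overline{Wc}(T-t)$ is already recorded at each oscillator. Otherwise it is measured by sending the waveforms $\tilde c$ through the couplings once.

Reversed runs are not new. Hermans et al.\ \cite{hermans} send reversed errors through a reciprocal linear medium, and Hamiltonian Echo Backpropagation \cite{lopez} uses phase conjugation in lossless systems. Dauphin and Pourcel \cite{dauphin} extend echoes to non-Hamiltonian dynamics, with exactness under symmetry conditions. Li et al.\ \cite{li} inject a recorded waveform to compensate gain and loss in $\mathcal{PT}$-symmetric Kerr chains. B\"osch et al.\ \cite{bosch} also mention such compensation, and leave it out of their classification. For Kuramoto oscillators with real couplings, Theorem~\ref{t:traj} is an application of this idea. What the mirror adds is the transposition of a non-symmetric Jacobian, with nonlinear damping, nonlinear frequency shift and complex couplings present together.

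Table~\ref{tab:compare} compares our results with the steady-state methods.

\begin{table}[h]
\centering\small
\caption{Conditions for measuring a gradient. Exactness refers to the limit $\beta\to0$. Asymmetric EP also covers non-reciprocal couplings, which our results do not.}\label{tab:compare}
\smallskip
\begin{tabular}{llll}
\toprule
Method & Free state & Learning phase & Gradient\\
\midrule
EP \cite{scellier,wang,ahmadi} & fixed point, symmetric Jacobian & nudge & exact\\
Refs.\ \cite{dalcin,sajnok} & fixed point & nudge & approximate\\
Ref.\ \cite{guillamon} & fixed point, one nonlinear element & constant drives & exact\\
Asymmetric EP \cite{scurria} & fixed point & modified dynamics & exact\\
\midrule
Theorem \ref{t:partial} & partially synchronized, (A) or (B) & constant drives & exact as $\rho\to0$\\
Theorem \ref{t:fixed} & stable fixed point & constant drives & exact\\
Theorem \ref{t:traj} & any trajectory & recorded drives & exact\\
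\bottomrule
\end{tabular}
\end{table}

\section*{Conclusion}

We have shown that an oscillator network can measure its own gradient without being synchronized and without having an energy function. The standard rule can move the couplings of a drifting oscillator in the wrong direction. Nudging at the mirror state removes this bias, and it also replaces the approximate rule for amplitude-phase oscillators by an exact one.

The method requires reciprocal couplings, and at each oscillator a tunable bias source and a measurement of the incoming field. With drifting oscillators, it also requires either slow variables or recorded waveforms. We have not treated thermal noise or global convergence of training, and we do not claim that the rule increases synchronization. Whether it closes the accuracy gaps observed in \cite{rageau} remains to be tested.

\appendix
\section*{Appendix}
\setcounter{section}{1}

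\subsection{Pseudo-code and preparation of the mirror state}\label{a:code}

\begin{algorithm}[h]
\caption{Equilibrium Propagation at the mirror state, for one example}
\begin{algorithmic}[1]
\State \textbf{Free phase:} apply $f$, and store the averages $z_j$ and $h_j$ at each oscillator
\State Compute $g_j$ at the outputs, and $\tilde z_j,\tilde h_j$ from Table~\ref{tab:mirror}
\State \textbf{Mirror phase:} hold each oscillator in its mirror state, and average the incoming signal $(Wc)_j$
\State Set $\tilde f_j$ to $\tilde h_j$ minus this average, and release the oscillators
\State \textbf{Nudge phases:} apply $\tilde f\mp\beta g$, and measure $\tilde z^{\pm\beta}$
\State Update the parameters with \eqref{e:rules} and $\hat v=(\tilde z^\beta-\tilde z^{-\beta})/2\beta$
\end{algorithmic}
\end{algorithm}

\paragraph{Partially synchronized networks.} Lemma~\ref{l:avg} gives $z$ and $h$ to accuracy $O(\rho)$. For small $\rho$ this identifies the drifting oscillators, since they have $|z_j|<1$. The formulas of Table~\ref{tab:mirror} are polynomial, so $\tilde h$ has the same accuracy, and so does $g$.

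In the mirror phase, the field on oscillator $j$ is held at its computed value. This is done by clamping the filter in (A), and by canceling the incoming signal with the bias in (B). The oscillators are then independent, and each is in a constant field. Once the locked ones have relaxed, the incoming signals average to $WZ(\tilde h)+O(\rho)$, which equals $W\tilde z+O(\rho)$ by Appendix~\ref{a:partial}. This gives $\tilde f$ to accuracy $O(\rho)$, and leaves the network in the neighborhood required by Lemma~\ref{l:avg}.

\paragraph{Fixed points.} We apply the temporary drive $\tilde h_j-(Wc)_j+\gamma(\tilde z_j-c_j)$ with a large gain $\gamma$. It decouples the oscillators, and it equals $\tilde f_j$ when $c=\tilde z$.

A Kuramoto oscillator then sees the effective field $\tilde h_j+\gamma\tilde z_j$. For large $\gamma$ its stable value is $\tilde z_j$, which attracts all phases but one. An amplitude-phase oscillator obeys
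\[
\dot c_j=-\big[a_j(|c_j|^2)c_j-a_j(|\tilde z_j|^2)\tilde z_j\big]-\gamma(c_j-\tilde z_j).
\]
Since $\Re n_j\ge0$, we have $\limsup|c_j|\le(|\tilde h_j|+\gamma|\tilde z_j|)/(\gamma+\Re a_j^0)$, which is less than $|\tilde z_j|+1$ for large $\gamma$. On this disc, the bracket has a Lipschitz constant independent of $\gamma$. Hence $c_j\to\tilde z_j$ for large $\gamma$. The drive is then frozen, and no feedback acts during the nudge phases.

\subsection{Response of a single oscillator}

\begin{proof}[Proof of Lemma~\ref{l:Z}]
In both cases $(w-i\Delta)(w+i\Delta)=|h|^2$. In the locked case this gives $|Z|=1$ and $h\bar Z=w-i\Delta$. The velocity \eqref{e:K} therefore vanishes at $e^{i\phi}=Z$, and its derivative there is $-\Re(h\bar Z)=-w<0$.

In the drifting case, the claim is immediate if $h=0$. Otherwise, let $x=\phi-\arg h$, so that $\dot x=\Delta-|h|\sin x$. The period is $2\pi/|\nu|$, so $\dot x$ has mean $\nu$ and $\sin x$ has mean $(\Delta-\nu)/|h|$. The mean of $\cos x$ is zero because $\oint\cos x\,\rmd x/(\Delta-|h|\sin x)=0$. The mean of $e^{i\phi}$ is thus
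\[
\frac{i(\Delta-\nu)h}{|h|^2}=\frac{ih}{\Delta+\nu}=Z(h),
\]
and its modulus is less than one.

Finally, $\bar hZ=w+i\Delta$, so $\bar hZ^2-2i\Delta Z=h$. Differentiating this identity gives $Z^2\,\overline{\delta h}+2w\,\delta Z=\delta h$, which is \eqref{e:J}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ascent}]
We identify $\mathbb C$ with the Euclidean plane, with scalar product $x\cdot y$ and transpose ${}^T$. Let $x_m=e^{i\psi_m}$ and $\tau=e^{i\psi_{\rm tar}}$. The nudged field is $h+\beta\tau$, so the mean update is $\Delta\Omega_m=x_m\cdot J\tau$. Since $\ell=-\tau\cdot Z(h)$, we have $\partial\ell/\partial\Omega_m=-x_m\cdot J^T\tau$. The rate of change is therefore $-(J^T\tau)\cdot X(J\tau)$, where $X=\sum_mx_mx_m^T$.

As $Xu=\frac12\big(Mu+\bar u\sum_mx_m^2\big)$, the eigenvalues of $X$ are $M(1\pm\mu)/2$. By \eqref{e:J} with $w=-i\nu$,
\[
J=\frac{U+|z|^2P}{2\nu},\qquad J^T=\frac{-U+|z|^2P}{2\nu},
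\]
where $U$ is the rotation by $\pi/2$ and $P$ is a reflection. The cross terms cancel because $X$ is symmetric, and the rate equals
\[
\frac{(U\tau)\cdot X(U\tau)-|z|^4\,(P\tau)\cdot X(P\tau)}{4\nu^2}.
\]
Both $U\tau$ and $P\tau$ are unit vectors, which gives the bound.
\end{proof}

\subsection{Averaging over the drifting oscillators}

\begin{proof}[Proof of Lemma~\ref{l:avg}]
We use the near-identity transformation of averaging theory \cite{sanders}, one oscillator at a time. Let $y$ denote the slow variables. A fast oscillator obeys
\[
\dot\phi_j=V_j(\phi_j,y):=\Delta_j+\Im\big(h_j(y)e^{-i\phi_j}\big).
\]
In both architectures the slow equation is affine in the fast $c_j$, so
\[
\dot y=\epsilon\big[G(y)+G_1(y)(c-Z)\big].
\]
Here $\dot y=\epsilon G(y)$ is the averaged equation, $G_1(y)$ is real-linear, and $c-Z$ has components $c_j-Z_j(h_j(y))$ for the fast oscillators.

Let $y^*$ be the stable equilibrium. By the implicit function theorem it depends smoothly on the parameters. By Lyapunov's theorem there are a scalar product, a constant $\kappa>0$ and a ball $\mathcal U$ around $y^*$ on which
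\[
(y-y^*)\cdot G(y)\le-\kappa\|y-y^*\|^2 .
\]
We shrink $\mathcal U$ so that no oscillator changes type in it. For each locked fast oscillator we can then choose a closed arc $I_j$ around its stable phase such that, for all $y\in\mathcal U$, the velocity $V_j$ has exactly one zero in $I_j$, this zero is simple, and $V_j$ points inward at both ends. The phase cannot leave $I_j$ while $y\in\mathcal U$. For a drifting oscillator, $I_j$ is the whole circle. All these choices are uniform for nearby parameters.

Fix $\phi_j^0\in I_j$ and define
\[
S_j(\phi,y)=\int_{\phi_j^0}^{\phi}\frac{e^{ix}-Z_j(h_j(y))}{V_j(x,y)}\,\rmd x .
\]
For a drifting oscillator, the denominator does not vanish, and the integral over a full turn is zero by Lemma~\ref{l:Z}. For a locked oscillator, the numerator vanishes at the simple zero of the denominator. In both cases $S_j$ is smooth on $I_j\times\mathcal U$, with bounded derivatives. Since $\dot y=O(\epsilon)$, along any solution with $y\in\mathcal U$ we have
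\begin{equation}\label{e:corrector}
\dot S_j=c_j-Z_j(h_j(y))+O(\epsilon).
\end{equation}

Set $\xi=y-\epsilon G_1(y)S$. Then $\xi-y=O(\epsilon)$, and \eqref{e:corrector} gives $\dot\xi=\epsilon G(\xi)+O(\epsilon^2)$. As long as $y$ and $\xi$ lie in $\mathcal U$, it follows that
\[
\|y(t)-y^*\|\le e^{-\kappa\epsilon t}\|y(0)-y^*\|+C\epsilon .
\]
If $y(0)$ lies in the ball of half the radius and $\epsilon$ is small, neither $y$ nor $\xi$ can reach the boundary of $\mathcal U$. The bound therefore holds for all $t\ge0$.

Averaging \eqref{e:corrector} over $[t_0,t_0+T]$ now shows that the mean of $c_j$ is $z_j+O(\rho)$ for each fast oscillator. The fields in (A) and the outputs in (B) are smooth functions of $y$, and the fields in (B) are affine in $c$. They satisfy the same bound.
\end{proof}

\subsection{Gradient of a partially synchronized network}\label{a:partial}

\begin{proof}[Proof of Theorem~\ref{t:partial}]
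(i) We check first that the first two rows of Table~\ref{tab:mirror} both satisfy $\tilde h_j=(w_j-i\Delta_j)\tilde z_j$. For a locked oscillator, this follows from $h_j\bar z_j=w_j-i\Delta_j$. For a drifting one, $h_j=-i(\Delta_j+\nu_j)z_j$, so both sides equal $(\Delta_j+\nu_j)\bar z_j$.

As $|\tilde h_j|=|h_j|$, the number $w_j$ is unchanged, and hence $Z_j(\tilde h_j)=\tilde z_j$. By the definition of $\tilde f$, the mirror state solves \eqref{e:state}.

Next, we have
\[
\frac{\tilde z_j^{\,2}}{w_j}=\overline{\left(\frac{z_j^2}{w_j}\right)} .
\]
Indeed, either $w_j$ is real and $\tilde z_j^{\,2}=\bar z_j^{\,2}$, or $w_j$ is imaginary and $\tilde z_j^{\,2}=-\bar z_j^{\,2}$. Let $J$ now denote the block-diagonal map with blocks \eqref{e:J}. By \eqref{e:sharp}, its value at the mirror state is
\begin{equation}\label{e:Jsharp}
\tilde J=J^\# .
\end{equation}

In (A), the linearizations at the two states are $\epsilon(WJ-1)$ and $\epsilon(WJ^\#-1)$. The map $WJ^\#$ has the same eigenvalues as $J^\#W=(WJ)^\#$, and hence as $WJ$.

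In (B), let $J_H$ be the hidden block of $J$, extended by zero, and let $e_o$ be the basis vector of output $o$. The linearized averaged equation for the output phases has the matrix $\epsilon D$, where
\[
D_{oo'}=-w_o\delta_{oo'}-\big\langle i\bar z_oe_o,\ WJ_HW\,iz_{o'}e_{o'}\big\rangle .
\]
The mirror exchanges $z_o$ with $\bar z_o$, preserves $w_o$, and replaces $J_H$ by $J_H^\#$. Since $W^\#=W$, it replaces $D$ by $D^T$. The eigenvalues are again unchanged.

\smallskip
(ii) By stability and the implicit function theorem, both states depend smoothly on the parameters and on $\beta$. Put $\delta b=\delta W z+\delta f$. Differentiating \eqref{e:state} at the free state, and at the mirror state with the help of \eqref{e:Jsharp}, gives
\[
\delta z=J\,\delta h,\quad \delta h=W\delta z+\delta b,
\qquad\qquad v=J^\#q,\quad q=Wv-g .
\]
Therefore
\[
\delta\ell=\langle g,\delta z\rangle=\langle Wv,\delta z\rangle-\langle q,J\delta h\rangle
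=\langle v,W\delta z\rangle-\langle v,\delta h\rangle=-\langle v,\delta b\rangle .
\]

(iii) The state is a smooth function of the drive near $\tilde f$. Errors $O(\rho)$ in $\tilde f$ and $g$ therefore change $v$ by $O(\rho)$, and the centered difference adds $O(\beta^2)$. By Lemma~\ref{l:avg}, each nudged state is measured with error $O(\rho)$, which adds $O(\rho/\beta)$. Finally, the error on $z$ in \eqref{e:main} contributes $O(\rho)$.
\end{proof}

\subsection{Gradients at fixed points and along trajectories}

We first show that, in both models, the mirror \eqref{e:replay} is a solution and transposes the linearization. Mirror quantities are evaluated at time $t$, and free quantities at time $T-t$. As above, $\delta b=\delta Wc+\delta f$.

\paragraph{Amplitude-phase model.} With $r_j=|c_j|$, equation \eqref{e:AP} reads
\[
h_je^{-i\phi_j}=\dot r_j+ir_j\dot\phi_j+a_j(r_j^2)\,r_j .
\]
The mirror preserves $r_j$ and $\dot\phi_j$, and it reverses $\dot r_j$. It is therefore a solution when $\tilde h_je^{-i\tilde\phi_j}=h_je^{-i\phi_j}-2\dot r_j$, which is \eqref{e:replay}.

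A perturbation $u=\delta c$ obeys $\dot u=Lu+\delta b$, where
\[
(Lu)_j=(Wu)_j-(a_j^0+2n_jp_j)\,u_j-n_jc_j^2\,\bar u_j .
\]
At the mirror, $p_j$ is unchanged and
\[
n_j\tilde c_j^{\,2}=|n_j|e^{-i\chi_j}\bar c_j^{\,2}=\overline{n_jc_j^2}.
\]
By \eqref{e:sharp}, $\tilde L=L^\#$. The response $\lambda=v$ thus obeys $\dot\lambda=L^\#\lambda-g$.

\paragraph{Kuramoto model.} We have $\tilde h_j\overline{\tilde c_j}=h_j\bar c_j$ and $\dot{\tilde\phi}_j=\dot\phi_j$, so the mirror solves \eqref{e:K}. A perturbation $u=\delta\phi$ obeys $\dot u_j=(Lu)_j+\Im(\bar c_j\,\delta b_j)$, where
\[
L_{jk}=\Re(W_{jk}c_k\bar c_j)-\delta_{jk}\Re(h_j\bar c_j).
\]
The mirror preserves the second term and exchanges $j$ with $k$ in the first. Hence $\tilde L=L^T$.

Set $\lambda=-\partial_\beta\tilde\phi^\beta|_{\beta=0}$. Since $\partial\ell/\partial\phi_j=-\Im(g_jc_j)$, we obtain $\dot\lambda=L^T\lambda-\nabla_\phi\ell$. Moreover $v_j=-i\bar c_j\lambda_j$, so that
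\[
\sum_j\lambda_j\Im(\bar c_j\,\delta b_j)=\langle v,\delta b\rangle .
\]

\paragraph{Common form.} Let $(\cdot,\cdot)$ be the pairing $\langle\cdot,\cdot\rangle$ in the first model and the Euclidean product in the second. Let $L'$ and $\nabla\ell$ be the corresponding transpose and gradient, and let $s$ be the source term in the equation for $u$. In both models,
\begin{equation}\label{e:common}
\dot u=Lu+s,\qquad \dot\lambda=L'\lambda-\nabla\ell,\qquad (\lambda,s)=\langle v,\delta b\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
For a constant trajectory, \eqref{e:replay} reduces to Table~\ref{tab:mirror}. Thus $\tilde z$ is a fixed point, and its Jacobian $L'$ has the same eigenvalues as $L$. By the implicit function theorem, both fixed points depend smoothly on the parameters and on $\beta$, which gives $\hat v=v+O(\beta^2)$. In the stationary case \eqref{e:common} reads $Lu=-s$ and $L'\lambda=\nabla\ell$. Hence
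\[
\delta\ell=(L'\lambda,u)=(\lambda,Lu)=-(\lambda,s)=-\langle v,\delta b\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:traj}]
Uniqueness of solutions gives $\tilde c^0=\tilde c$. By \eqref{e:common},
\[
\frac{\rmd}{\rmd t}\big(\lambda(T-t),u(t)\big)=\big(\nabla\ell(t),u(t)\big)+\big(\lambda(T-t),s(t)\big).
\]
The left side integrates to zero over $[0,T]$, because $u(0)=\lambda(0)=0$. This proves \eqref{e:maintraj}.

For the error bound, let $\Phi(t,t')$ be the linearized flow of the free trajectory. That of the mirror is the transpose of $\Phi(T-t',T-t)$, so its norm is also at most $\Lambda$. Scale the errors by a parameter $\zeta\in[0,\eta]$, and let $x(t;\beta,\zeta)$ be the perturbed solution, in the coordinates $c$ or $\phi$. In a tube of radius one around the mirror, the derivatives of the vector field in $(x,\beta,\zeta)$ up to order three are bounded by a constant $C_0$. Below, $C_1,C_2$ and the implied constants depend only on $C_0$ and on the bound for $c$.

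Let $d(t)$ be the largest distance to the mirror up to time $t$. While $d\le1$, variation of constants gives
\[
d\le C_1R\,(|\beta|+\eta+d^2).
\]
If $R^2(|\beta|+\eta)$ is small enough, continuity in $t$ implies $d\le2C_1R(|\beta|+\eta)$ on $[0,T]$. The Jacobian along $x$ then differs from that of the mirror by at most $C_2R(|\beta|+\eta)$. By Gronwall's inequality, the linearized flow along $x$ has norm at most
\[
\Lambda\exp\big(C_2R^2(|\beta|+\eta)\big)\le2\Lambda .
\]

The derivatives of $x$ in $(\beta,\zeta)$ of orders one, two and three solve linear equations with this flow. Their source terms are successively $O(1)$, $O(R^2)$ and $O(R^4)$, so these derivatives are $O(R)$, $O(R^3)$ and $O(R^5)$. The same bounds hold for $e^{i\phi}$. By Taylor's formula, $\hat v$ differs by $O(R^5\beta^2)$ from the $\beta$-derivative at $(\beta,\zeta)=(0,\eta)$. That derivative differs from $v$ by $O(R^3\eta)$.
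\end{proof}

\end{document}
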